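# Lipschitz stability of the Ricci flow without non-collapsing or a uniform lower Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ricci–DeTurck flow around a complete Ricci flow with $|\mathrm{Rm}|\le\alpha/t$ depends Lipschitz continuously on $L^\infty$ initial data. We assume a lower bound on scalar curvature and a scale-invariant lower bound $-\varepsilon/t$ on the second intermediate Ricci curvature. No injectivity radius or volume bound is needed. In particular, when $\alpha$ is small, the scalar curvature bound alone suffices. This contains the stability theorems of Cai–Wang and of Chan–Lavoyer–Lee. Examples on tori show that the scalar curvature hypothesis cannot be dropped, however small $\alpha$ is.

## 1. Introduction

Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on $M^n$. A family $\hat g=g+h$ is a Ricci–DeTurck flow with background $g$ if
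$$\partial_t\hat g=-2\,\mathrm{Ric}(\hat g)+\mathrm{Lie}_X\hat g,\qquad X^k=\hat g^{ij}(\hat\Gamma^k_{ij}-\Gamma^k_{ij}).$$
We then call $h$ a *solution*. Solutions are smooth for $t>0$. A solution has *initial value* $h_0$ if $h(t)\to h_0$ in $L^2_{\rm loc}$ as $t\to0$. Norms and derivatives refer to $g(t)$. The problem is to decide when $\sup|h|\le C\|h_0\|_\infty$ holds with a uniform constant.

### Previous results

For backgrounds of bounded curvature, the theory goes back to Simon [Si], Koch–Lamm [KL] and Burkhardt-Guim [BG]. Cai and Wang [CW, Theorem 1.1] proved the estimate for continuous $h_0$ and complete backgrounds of bounded curvature, with no injectivity radius bound.

For backgrounds with $|\mathrm{Rm}|\le\alpha/t$, Deruelle–Lamm [DL] treated positively curved expanders. Chan–Lai–Lee [CLL1, Theorem 1.3] treated non-collapsed flows with curvature operator bounded below. The strongest result I know is due to Chan–Lavoyer–Lee [CLL2, Theorem 1.2]. It gives existence, uniqueness and Lipschitz dependence for $L^\infty$ data when $T\le 1$ and
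$$|\mathrm{Rm}|\le\alpha/t,\qquad \mathrm{inj}\ge\sqrt{t/\alpha},\qquad \mathrm{Rm}+\mathrm I\ \text{ is weakly PIC1}.\tag{1}$$
Here $\mathrm I$ is the curvature tensor of constant curvature one. Neither this theorem nor that of Cai–Wang contains the other.

### New results

Let $\mathrm{Ric}_2$ be the minimum of $K(e_1,e_3)+K(e_2,e_3)$ over orthonormal triples at a point, where $K$ is sectional curvature. For $n=3$ this is the least Ricci eigenvalue. For $n=2$, let $\mathrm{Ric}_2$ be the Gauss curvature.

**Theorem 1.** Given $n\ge2$, $\alpha\ge1$ and $\gamma\in(0,1]$, there are $\varepsilon,\delta,C>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a smooth complete Ricci flow on $M^n$ such that
$$t|\mathrm{Rm}|\le\alpha,\tag{H1}$$
$$tR\ge-\alpha(t/T)^\gamma,\tag{H2}$$
$$t\,\mathrm{Ric}_2\ge-\varepsilon-\alpha(t/T)^\gamma.\tag{H3}$$

**(a)** Every measurable symmetric 2-tensor $h_0$ with $\|h_0\|_\infty\le\delta/C$ is the initial value of a solution on $M\times(0,T]$ with
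$$|h|\le C\|h_0\|_\infty,\qquad t^{j/2}|\nabla^jh|\le C_j(n,\alpha,\gamma)\|h_0\|_\infty .$$
On any open set where $h_0$ is continuous, $h(t)\to h_0$ locally uniformly.

**(b)** If $h,h'$ are solutions with $|h|,|h'|\le\delta$ and initial values $h_0,h_0'$, then
$$\sup_{M\times(0,T]}|h-h'|\le C\|h_0-h_0'\|_\infty .$$
In particular, solutions are unique in this class.

**(c)** If $h,h'$ are solutions with $|h|,|h'|\le\delta$, then for $p\in M$ and $0<a<b\le T$,
$$|h-h'|(p,b)\le C\sup_{y\in M}\ \exp\Big(-\frac{\delta\, d_{g(a)}(p,y)}{2\sqrt{b-a}}\Big)|h-h'|(y,a).$$
This part also holds when $g$ is defined only for $t>0$.

A flow with $|\mathrm{Rm}|\le\Lambda$ satisfies the hypotheses with $\gamma=1$ and $\alpha=\alpha(n,\Lambda T)$. So Theorem 1 contains the stability theorem of Cai–Wang and its long-time corollary. The last condition in (1) implies $\mathrm{Ric}_2\ge-2$ and $R\ge-n(n-1)$, so Theorem 1 also contains [CLL2, Theorem 1.2]. It goes further in three ways.

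1. The non-collapsing assumption in (1) is removed.
2. The PIC1 condition is replaced by a weaker condition on $\mathrm{Ric}_2$, which also follows from a lower sectional curvature bound.
3. The lower bound may be $-\varepsilon/t$, which is not integrable in time. In particular, **stability holds whenever $|\mathrm{Rm}|\le\varepsilon(n)/t$ and $R\ge-1/T$**. This is the setting of Perelman's pseudolocality theorem.

Every complete Ricci flow satisfies $tR\ge-n/2$ [Ch]. Hypothesis (H2) asks only for a power improvement of this bound, and some improvement is necessary.

**Theorem 2.** Let $n\ge3$ and $\varepsilon,\delta,A>0$. There are a smooth Ricci flow on $\mathbb T^n\times[0,1]$ with $t|\mathrm{Rm}|\le\varepsilon$, and a smooth $h_0$ with $0<\|h_0\|_\infty<\delta$, such that no solution on $(0,1]$ with initial value $h_0$ satisfies $\sup|h|\le A\|h_0\|_\infty$.

Thus (H2) cannot be omitted, and Theorem 1 is false for $\gamma=0$. I do not know whether $\mathrm{Ric}_2$ can be replaced by $\mathrm{Ric}$ in (H3) when $n\geq4$ and $\alpha$ is large.

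Known existence and uniqueness theorems turn Theorem 1 into a statement about initial metrics. Case (i) below is the setting of [CW].

**Corollary 3.** Let $(M,g_0)$ be complete. Suppose that some normal Riemannian cover of $M$, possibly $M$ itself, satisfies one of the following:

(i) $|\mathrm{Rm}|\le1$;

(ii) $R\ge-1$, and $|\partial\Omega|^n\ge(1-\sigma_n)n^n\omega_n|\Omega|^{n-1}$ for every regular domain $\Omega$ contained in a unit ball, where $\sigma_n>0$ is a small dimensional constant;

(iii) $n\geq 3$, $\mathrm{Rm}+\mathrm I$ is weakly PIC1, and unit balls have volume at least $v>0$.

Then $g_0$ has a complete Ricci flow on an interval $[0,T]$ with $t|\mathrm{Rm}|$ bounded, unique in that class, and (a)–(c) hold for it. The time $T$ and all constants depend only on $n$, and on $v$ in case (iii).

*Proof.* We first construct a flow on the cover that satisfies (H1)–(H3). In case (i), use Shi's theorem [Sh].

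In case (ii), Cheng [Cg, Theorem 1.4] gives a complete flow for a uniform time $T\le 1$ with $t|\mathrm{Rm}|\le\frac12\varepsilon(n,1,1)$. The bound $R\ge-1$ persists by [Ch, Corollary 2.3].

In case (iii), [ST] and [La] give a complete flow for a uniform time with $t|\mathrm{Rm}|\le C$ and $\mathrm{Rm}+C\,\mathrm I$ weakly PIC1.

By Lee [Le, Theorem 1.1], complete flows with $t|\mathrm{Rm}|$ bounded are determined by their initial metric; the compact case is classical. So the flow is invariant under deck transformations, descends to $M$, and is unique there. Now apply Theorem 1. ∎

### Method

The main step is Proposition 6. It shows that (H1) and (H2) make the full curvature tensor integrable in space-time against the conjugate heat kernel. It starts from the integrated form of $(\partial_t-\Delta)R=2|\mathrm{Ric}|^2$, familiar from [Ba] and [LNN].

The linearized equation is then controlled by a barrier in the cone of 2-nonnegative tensors. Barriers built from the Ricci tensor were used on positively curved solitons by Brendle [Br] and Chodosh [Co]. The nonlinear argument follows the scheme of Koch–Lamm [KL], with heat kernel averages in place of averages over balls. No Gaussian bounds or volume comparison are used.

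## 2. Preliminaries

In Sections 2–5 we rescale so that $T=1$, and put $\kappa(t)=\alpha t^{\gamma-1}$. Then $R\ge-\kappa$ and $\mathrm{Ric}_2\ge-\varepsilon/t-\kappa$. Constants $C$ depend only on $n,\alpha,\gamma$.

Let $\nabla_t$ be Uhlenbeck's time derivative, so that $\nabla_tg=0$. On 2-tensors, $\nabla_th_{ij}=\partial_th_{ij}+R_{ik}h_{kj}+R_{jk}h_{ik}$. Set
$$\Box=\nabla_t-\Delta,\qquad(\mathring Rh)_{ij}=R_{ikjl}h_{kl},\qquad\mathcal L=\Box-2\mathring R,$$
with the sign convention $\mathring Rg=\mathrm{Ric}$. Then $\mathcal L\,\mathrm{Ric}=0$.

By [Sh, Lemma 2.1], a solution with $|h|\le\frac12$ satisfies
$$\nabla_th=\hat g^{pq}\nabla_p\nabla_qh+2\mathring Rh+D(h)*\mathrm{Rm}+\hat g^{-1}*\hat g^{-1}*\nabla h*\nabla h,\tag{2}$$
where $D$ is a universal smooth function with $D(h)=O(|h|^2)$. In divergence form,
$$\mathcal Lh=Q[h]+\operatorname{div}S[h],\tag{3}$$
$$S[h]^p=(\hat g^{pq}-g^{pq})\nabla_qh,\qquad Q[h]=E(h)*\nabla h*\nabla h+D(h)*\mathrm{Rm},$$
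with $E$ universal and smooth.

A *slab* is a set $M\times[a,b]$ with $0<a<b\le1$. A smooth tensor on a slab is *tame* if it and all its covariant derivatives are bounded. We use three standard facts, none of which needs an injectivity radius bound.

**Derivative bounds.** Shi's estimates [Sh] give $|\nabla^j\mathrm{Rm}|\le C_jt^{-1-j/2}$.

**The heat kernel** (see [RF, Chapters 24 and 26]). On each slab there is a smooth, proper, time-independent function $\zeta\ge1$ with bounded gradient and Hessian. So the maximum principle holds for bounded functions. If $H$ is the heat kernel, then $d\nu_{x,t;s}=H(x,t;\cdot,s)\,dg_s$ is a probability measure, which we abbreviate to $d\nu_s$. For bounded, locally Lipschitz $F$ and bounded smooth data at time $a$, the equation $\Box\phi=F$ has a unique bounded classical solution, namely
$$\phi(x,t)=\int\phi\,d\nu_a+\int_a^t\!\!\int F\,d\nu_s\,ds.\tag{4}$$

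**Local theory.** Let $r\le c(n,\alpha)\sqrt t$. Pull the flow back by $\exp_x^{g(t)}$ to $B(0,r)\times[t-r^2,t]$ and rescale to unit size. The resulting metrics are uniformly equivalent to the Euclidean metric and uniformly bounded in every $C^j$. Hence interior Schauder estimates hold with uniform constants. The same charts give the usual existence theory on slabs for tame data: linear heat equations have tame solutions, and (2) has a tame solution for a short time.

**Lemma 4.** There is $\delta_0(n)>0$ with the following property. Let $h,h'$ be solutions on $M\times(a,b]$, where $0\le a<b\le1$, with $|h|,|h'|\le\delta_0$. Then
$$(t-a)^{j/2}|\nabla^j(h-h')|(x,t)\le C_j\sup_{P(x,t)}|h-h'|,$$
where $P(x,t)=B_{g(t)}(x,\sqrt{t-a})\times[\frac{a+t}2,t]$.

*Proof.* The bounds $|\nabla^jh|+|\nabla^jh'|\le C_j(t-a)^{-j/2}$ are the local estimates of Shi and Simon. For Ricci flow backgrounds satisfying (H1), they are proved in [Le, §2.4].

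Subtracting the two equations (2) shows that $k=h-h'$ solves a linear system
$$\nabla_tk=\hat g^{pq}\nabla_p\nabla_qk+b_1*\nabla k+b_0*k.$$
At scale $\sqrt{t-a}$, the coefficients and all their derivatives are uniformly bounded. Apply the interior Schauder estimates. ∎

In particular, a solution on $(0,1]$ with $|h|\le\delta_0$ is tame on every slab. Also, a tame solution can be continued for as long as $|h|\le\delta_0$.

On a slab we use the norms
$$\|F\|_{\mathcal K}=\sup_{(x,t)}\int_a^t\!\!\int|F|\,d\nu_{x,t;s}\,ds,\qquad\|F\|_Y=\sup\sqrt{t-a}\,|F|+\big\||F|^2\big\|_{\mathcal K}^{1/2}.$$
By Cauchy–Schwarz, $\big\||F_1||F_2|\big\|_{\mathcal K}\le\|F_1\|_Y\|F_2\|_Y$.

## 3. Integrability of the curvature

Fix $(x,t)$ and write $d\nu_s=e^{-f}dg_s$. The next lemma is a form of Perelman's monotonicity [P]; see also [Ba]. We give a proof that needs no decay estimate for the kernel.

**Lemma 5.** For $0<s<t$ we have $\int(|\nabla f|^2+R)\,d\nu_s\le n/(t-s)$. Consequently, every tame vector field $V$ satisfies
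$$\Big|\int\operatorname{div}V\,d\nu_s\Big|\le C\big((t-s)^{-1/2}+s^{(\gamma-1)/2}\big)\sup_M|V(\cdot,s)|.\tag{5}$$

*Proof.* Fix $s_0\in(0,t)$ and choose $\Lambda\ge|\Delta\zeta|$ on $M\times[s_0,t]$. For small $\sigma>0$, put $\eta=(1-\sigma(\zeta+\Lambda s))_+^4$. This function has compact support, and
$$0\le-\Box\eta\le O(\sigma)\sqrt\eta,\qquad|\nabla\eta|+|\Delta\eta|=O(\sigma).$$
The implied constants may depend on the slab.

Put $Z=\Delta f+R$ and $P=2Z-|\nabla f|^2-R$. Perelman's identity is
$$(-\partial_s-\Delta+R)(Pe^{-f})=-2|\mathrm{Ric}+\nabla^2f|^2e^{-f}.$$
Let $F(s)=\int\eta P\,d\nu_s$. Since $-|\nabla f|^2\,\Box\eta\ge0$,
$$F'\ge\frac2n\int\eta Z^2d\nu_s+\int(2Z-R)\,\Box\eta\,d\nu_s\ge\Big(\frac2n-O(\sigma)\Big)\int\eta Z^2d\nu_s-O(\sigma).$$
Moreover, $\int\eta(|\nabla f|^2-\Delta f)\,d\nu_s=\int\Delta\eta\,d\nu_s=O(\sigma)$. Therefore
$$F=\int\eta Z\,d\nu_s+O(\sigma)=\int\eta(|\nabla f|^2+R)\,d\nu_s+O(\sigma).$$
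For small $\sigma$, Cauchy–Schwarz now gives $F'\ge F^2/n$ wherever $F\ge1$. Since $F$ is finite on $[s_0,t)$, this forces $F(s_0)\le n/(t-s_0)$. Letting $\sigma\to0$ proves the first claim.

The same cutoffs justify $\int\operatorname{div}V\,d\nu_s=\int\langle V,\nabla f\rangle\,d\nu_s$. Then (5) follows from Cauchy–Schwarz and $R\ge-\kappa$. ∎

**Proposition 6.** Under (H1) and (H2), for $0<s<t\le1$,
$$\int|\mathrm{Rm}|^2\,d\nu_{x,t;s}\le\frac C{s^2}\Big(\frac st\Big)^{\gamma/2}.$$

*Proof.* Applying (4) to $\Box R=2|\mathrm{Ric}|^2$ gives
$$2\int_s^t\!\!\int|\mathrm{Ric}|^2d\nu_r\,dr\le R(x,t)+\kappa(s)\le\frac Cs\Big(\frac st\Big)^\gamma.\tag{6}$$
The first variation formula for curvature, with $\partial_tg=-2\,\mathrm{Ric}$, gives
$$\partial_t|\mathrm{Rm}|^2=\mathrm{Rm}*\nabla^2\mathrm{Ric}+\mathrm{Ric}*\mathrm{Rm}*\mathrm{Rm}.$$
Move both derivatives off $\mathrm{Ric}$ by the Leibniz rule. Since $\Delta|\mathrm{Rm}|^2$ is also a divergence,
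$$\Box|\mathrm{Rm}|^2=\operatorname{div}(\mathrm{Rm}*\nabla\mathrm{Rm})+\mathrm{Ric}*(\nabla^2\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}).$$
Thus every term that is not a divergence contains a factor of $\mathrm{Ric}$. By (4), (5) and Shi's estimates,
$$\int|\mathrm{Rm}|^2d\nu_s\le\frac{\alpha^2}{t^2}+C\int_s^tr^{-5/2}\big((t-r)^{-1/2}+r^{(\gamma-1)/2}\big)dr+C\int_s^tr^{-2}\!\int|\mathrm{Ric}|\,d\nu_r\,dr.$$
Splitting at $r=t/2$ bounds the middle term by $Cs^{-3/2}t^{-1/2}+Cs^{-2+\gamma/2}$. By Cauchy–Schwarz and (6), the last term is at most $Cs^{-3/2}\cdot s^{-1/2}(s/t)^{\gamma/2}$. Since $t\le1$ and $\gamma\le1$, all terms have the required bound. ∎

Let $\ell=\max(0,-\mathrm{Ric}_2)$, a locally Lipschitz function. By (H3),
$$\ell\le\kappa+\min(\varepsilon/s,\,2|\mathrm{Rm}|)\le\kappa+(2\varepsilon|\mathrm{Rm}|/s)^{1/2}.$$
Proposition 6 and Hölder's inequality give
$$\int|\mathrm{Rm}|\,d\nu_s\le\frac Cs\Big(\frac st\Big)^{\gamma/4},\qquad\int\ell\,d\nu_s\le\kappa(s)+\frac{C\sqrt\varepsilon}s\Big(\frac st\Big)^{\gamma/8}.$$
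Integrating in $s$, we obtain on every slab
$$\|\mathrm{Rm}\|_{\mathcal K}\le C,\qquad\|\ell\|_{\mathcal K}\le C\big(\sqrt\varepsilon+(b-a)^\gamma\big).\tag{7}$$
Here $C$ is independent of $a$, $b$ and $\varepsilon$.

## 4. The linear equation

In this section $k,z,Q,S$ are tame tensors on a slab $M\times[a,b]$. The tensors $k$, $z$, $Q$ and $\operatorname{div}S$ are symmetric 2-tensors. The next lemma fixes $\varepsilon$.

**Lemma 7.** If $\varepsilon=\varepsilon(n,\alpha,\gamma)$ is small and $\mathcal Lk=Q$, then
$$\sup|k|\le C\big(\sup|k(a)|+\|Q\|_{\mathcal K}\big).$$

*Proof.* It suffices to treat slabs on which $\|\ell\|_{\mathcal K}\le\theta$, for a small $\theta(n,\alpha)$. Indeed, for small $\varepsilon$, (7) lets us cut any slab into a bounded number of such slabs, and we can then iterate.

Put $m=\sup|k|$ and $q=\sup|k(a)|+\|Q\|_{\mathcal K}$. We may assume $q\le m$. For a constant $N(n,\alpha)$ to be chosen, solve
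$$\Box\phi=|Q|+Nm\ell,\qquad\phi(\cdot,a)=\sup|k(a)|.$$
By (4), $0\le\phi\le A:=q+N\theta m$. We require $N\theta\le1$, so that $A\le2m$. For either sign, define
$$B=\phi\,g+2A(t-a)\,\mathrm{Ric}\pm k.$$
Then $|B|\le C(n,\alpha)m$ and $B(a)\ge0$. Using $\mathcal L\,\mathrm{Ric}=0$ and $\mathring Rg=\mathrm{Ric}$, we find
$$\mathcal LB=(|Q|+Nm\ell)\,g+2(A-\phi)\,\mathrm{Ric}\pm Q.$$

The algebraic curvature tensor $\mathrm{Rm}'=\mathrm{Rm}+\ell\,\mathrm I$ has $\mathrm{Ric}_2'\ge0$. In particular, $\mathrm{Ric}\ge-(n-1)\ell g$. With $\mathcal L'=\Box-2\mathring R'$, we get
$$\mathcal L'B\ge(N-C_1)\,m\ell\,g,$$
where $C_1=C_1(n,\alpha)$. Choose $N=C_1$.

We claim that the sum of the two lowest eigenvalues of $B$ is nonnegative. Let $B_\sigma=B+\sigma e^{\Lambda t}\zeta g$ with $\sigma>0$. For large $\Lambda$, independent of $\sigma$, we have $\mathcal L'B_\sigma>0$. Also $B_\sigma>0$ at $t=a$ and outside a compact set.

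Suppose the eigenvalues $b_1\le\dots\le b_n$ of $B_\sigma$ satisfy $b_1+b_2=0$ at some point, for the first time. In an eigenframe there, $(\Box B_\sigma)_{11}+(\Box B_\sigma)_{22}\le0$. Since $b_j\ge b_2\ge0$ for $j\ge3$,
$$(\mathring R'B_\sigma)_{11}+(\mathring R'B_\sigma)_{22}=K'_{12}(b_1+b_2)+\sum_{j\ge3}(K'_{1j}+K'_{2j})\,b_j\ge0.$$
This contradicts $\mathcal L'B_\sigma>0$. Letting $\sigma\to0$ proves the claim.

By (H1), the eigenvalues of $k$ therefore satisfy $|k_i+k_j|\le C(n,\alpha)A$ for $i\ne j$. If $n\ge3$, the identity
$$2k_1=(k_1+k_2)+(k_1+k_3)-(k_2+k_3)$$
and its permutations give $|k|\le C_2(n,\alpha)A$. If $n=2$, run the argument with $b_1$ alone. At a first zero, $(\mathring R'B_\sigma)_{11}=K_{12}'b_2\ge0$, and the same bound follows.

Thus $m\le C_2(q+N\theta m)$. Choose $\theta$ so that also $C_2N\theta\le\frac12$. ∎

**Lemma 8.** If $\Box z=Q+\operatorname{div}S$, then at every $(x,t)$,
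$$|z|^2(x,t)+\int_a^t\!\!\int|\nabla z|^2d\nu_s\,ds\le\int|z|^2d\nu_a+\|S\|_Y^2+C\sup|z|\,\big(\|Q\|_{\mathcal K}+\|S\|_Y\big).$$

*Proof.* We have
$$\Box|z|^2\le-|\nabla z|^2+|S|^2+2|z||Q|+2\operatorname{div}\langle S,z\rangle.$$
Apply (4). By (5), the divergence contributes at most
$$C\sup|z|\,\|S\|_Y\int_a^t(s-a)^{-1/2}\big((t-s)^{-1/2}+s^{(\gamma-1)/2}\big)ds.$$
The last integral is at most $\pi+2/\gamma$. ∎

**Proposition 9.** If $\mathcal Lk=Q+\operatorname{div}S$, then
$$\sup|k|+\big\||\nabla k|^2\big\|_{\mathcal K}^{1/2}\le C\big(\sup|k(a)|+\|Q\|_{\mathcal K}+\|S\|_Y\big).$$

*Proof.* Solve $\Box z=\operatorname{div}S$ with $z(a)=0$. Lemma 8 gives $\sup|z|\le C\|S\|_Y$.

Now $\mathcal L(k-z)=Q+2\mathring Rz$, and $\|\mathring Rz\|_{\mathcal K}\le C\sup|z|$ by (7). So Lemma 7 gives the bound on $\sup|k|$.

For the gradient term, apply Lemma 8 to $\Box k=(Q+2\mathring Rk)+\operatorname{div}S$ and use (7) again. ∎

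## 5. Proof of Theorem 1

We take $\delta\le\delta_0$ and decrease it finitely many times. The constants $C$ do not depend on $\delta$.

### The estimate on a slab, and part (c)

Let $h,h'$ be tame solutions on $M\times[a,b]$ with $|h|,|h'|\le\delta$.

Put $y=\|\nabla h\|_Y$, which is finite. By (3) and (7),
$$\|S[h]\|_Y\le C\delta y,\qquad\|Q[h]+2\mathring Rh\|_{\mathcal K}\le C(y^2+\delta).$$
Lemmas 4 and 8 give $y^2\le C\delta^2+C\delta y^2$, and so $y\le C\delta$. The same holds for $h'$. Thus $G=|\nabla h|+|\nabla h'|$ satisfies $\|G\|_Y\le C\delta$.

The difference $k=h-h'$ solves $\mathcal Lk=Q+\operatorname{div}S$, where $Q=Q[h]-Q[h']$ and $S=S[h]-S[h']$. These satisfy
$$|S|\le C(\delta|\nabla k|+G|k|),\qquad|Q|\le C\big(G|\nabla k|+(G^2+\delta|\mathrm{Rm}|)|k|\big).\tag{8}$$
For any tame function $w$,
$$\mathcal L(wk)=wQ+\big[(\Box w)k-\nabla w\cdot S-2\nabla w\cdot\nabla k\big]+\operatorname{div}(wS).\tag{9}$$

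Put $\lambda=\delta/\sqrt{b-a}$. As a constant function, $\lambda$ has $\|\lambda\|_Y\le2\delta$. Let $\rho$ be a tame solution of $\Box\rho=0$ with $|\nabla\rho|\le\lambda$ at time $a$.

Since $\Box\nabla\rho=0$, the bound $|\nabla\rho|\le\lambda$ persists. Interior estimates then give $|\partial_t\rho|=|\Delta\rho|\le C\lambda/\sqrt{t-a}$. Hence
$$|\rho(x,t)-\rho(x,a)|\le C.\tag{10}$$
Take $w=e^{-\rho}$. Then $|\nabla w|\le\lambda w$ and $|\Box w|\le\lambda^2w$. Also, $w$ varies by at most a factor $C$ on each cylinder $P(x,t)$ of Lemma 4.

Set $\Theta=\sup w|k|+\|w\nabla k\|_Y<\infty$. By (7) and (8),
$$\|wQ\|_{\mathcal K}+\|wS\|_Y\le C\delta\,\Theta.\tag{11}$$
The bracket in (9) is at most $\lambda^2w|k|+\lambda w|S|+2\lambda w|\nabla k|$ in norm. So its $\mathcal K$-norm is also at most $C\delta\Theta$. Lemma 4, followed by Proposition 9, yields
$$\Theta\le C\Big(\sup w|k|+\big\||\nabla(wk)|^2\big\|_{\mathcal K}^{1/2}\Big)\le C\sup_M(w|k|)(\cdot,a)+C\delta\,\Theta.$$
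For small $\delta$ we conclude that
$$\Theta\le C\sup_M(w|k|)(\cdot,a).\tag{12}$$

Now choose $\rho(\cdot,a)$ to be a smoothing of $\min\{\frac\lambda2d_{g(a)}(p,\cdot),N\}$. We can arrange that it has error at most $1$, has gradient at most $\lambda$, and is constant outside a compact set. Use (10) and (12), and let $N\to\infty$. This proves (c). Nothing so far has used the metric at $t=0$.

### Part (b)

Let $k=h-h'$ and $k_0=h_0-h_0'$. Put
$$m=\sup_{M\times(0,1]}|k|,\qquad m_0=\sup_{\Omega\Subset M}\ \limsup_{t\to0}\ \sup_\Omega|k(\cdot,t)|.$$
Since $g(0)$ is complete and $g$ is smooth, for each $r$ we have $B_{g(a)}(p,r)\subset B_{g(0)}(p,2r)\Subset M$ when $a$ is small. Letting $a\to0$ and then $r\to\infty$ in (c) gives
$$m\le Cm_0.\tag{13}$$

Fix $\chi\in C_c^\infty(M;[0,1])$ and use (9) with $w=\chi$ on a slab $M\times[a,b]$. By (11) and (12) with $\rho=0$,
$$\|\nabla k\|_Y\le Cm,\qquad\|Q\|_{\mathcal K}+\|S\|_Y\le C\delta m.$$
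The background is smooth on $\operatorname{supp}\chi\times[0,1]$. Hence the bracket in (9) and the term $2\chi\mathring Rk$ have $\mathcal K$-norm at most $\Lambda\sqrt b\,m$, with $\Lambda$ independent of $a$ and $b$. Lemma 8 gives
$$|\chi k|^2(x,b)\le\int|\chi k|^2d\nu_{x,b;a}+C(\delta+\Lambda\sqrt b)\,m^2.$$

For fixed $(x,b)$, the densities $H(x,b;\cdot,a)$ are bounded on $\operatorname{supp}\chi$, uniformly for $0<a\le b/2$. This follows from the local mean value inequality, because they have mass one and solve the conjugate heat equation, whose coefficients are smooth up to time zero.

Since $k(a)\to k_0$ in $L^2_{\rm loc}$, the integral has upper limit at most $\|k_0\|_\infty^2$ as $a\to0$. Now let $b\to0$ and vary $\chi$. We obtain
$$m_0^2\le\|k_0\|_\infty^2+C\delta m^2.$$
Together with (13), this proves (b) for small $\delta$.

### Part (a)

By mollifying and cutting off, choose compactly supported smooth tensors $\psi_i$ with $|\psi_i|_{g(0)}\le2\|h_0\|_\infty$. We arrange that $\psi_i\to h_0$ in $L^2_{\rm loc}$, and locally uniformly on open sets where $h_0$ is continuous. Choose $a_i\downarrow0$ with $|\psi_i|_{g(a_i)}\le3\|h_0\|_\infty$. Let $h_i$ be the tame solution with $h_i(a_i)=\psi_i$.

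As long as $|h_i|\le\delta$, estimate (12) with $h'=0$ and $\rho=0$ gives $|h_i|\le C\|h_0\|_\infty$. We take the constant in the theorem large enough that this is at most $\delta/2$. Then $h_i$ exists on $[a_i,1]$. By Lemma 4, a subsequence converges locally smoothly on $M\times(0,1]$ to a solution $h$ with the stated bounds.

It remains to identify the initial value. Fix an open set $\Omega\Subset M$, a cutoff $\chi\in C_c^\infty(\Omega;[0,1])$, and a smooth tensor $\psi$ with $|\psi|_{g(0)}\le2\|h_0\|_\infty$. Let $\Lambda$ denote constants depending on $\Omega$ and on smooth bounds for $g,\psi,\chi$ there, but not on $i$.

For $t\le1/\Lambda$, the tensor $v=h_i-\psi$ satisfies $|v|\le2\delta$ on $\Omega$. By (2),
$$|\nabla_tv-\hat g^{pq}\nabla_p\nabla_qv|\le C(n)|\nabla v|^2+\Lambda,$$
where $\hat g=g+h_i$. For small $\delta$ it follows that
$$(\partial_t-\hat g^{pq}\nabla_p\nabla_q)|v|^2\le-|\nabla v|^2+\Lambda.\tag{14}$$
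Multiply by $\chi^2$ and integrate by parts. The second-order term contributes at most
$$C(n)\int(\chi|\nabla\chi|+\chi^2|\nabla h_i|)\,|v||\nabla v|\le\int\chi^2|\nabla v|^2+\Lambda.$$
So $\frac d{dt}\int\chi^2|v|^2dg_t\le\Lambda$, and in the limit
$$\int\chi^2|h(t)-\psi|^2dg_t\le\int\chi^2|h_0-\psi|^2dg_0+\Lambda t.$$

If $h_0$ is continuous near $\bar\Omega$, use (14) and apply the maximum principle on $\Omega$ to $|v|^2-(1-\chi)-\Lambda t$. In the limit this gives
$$|h(t)-\psi|^2\le\sup_\Omega|h_0-\psi|^2+\Lambda t\quad\text{on }\{\chi=1\}.\tag{15}$$
Taking $\psi=\psi_j$, and letting first $t\to0$ and then $j\to\infty$, proves both convergence statements. ∎

## 6. Proof of Theorem 2

We superpose small oscillations at many widely separated scales. Because the scales are separated, $t|\mathrm{Rm}|$ stays small. The amplification of perturbations, however, accumulates from scale to scale.

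We use one remark repeatedly. On a closed manifold, consider a solution with smooth initial value and $\sup|h|<\delta(n,1,1)$. By Theorem 1(b) on a short time interval, it coincides with DeTurck's classical solution. So it is smooth up to $t=0$, and $g+h$ differs from a Ricci flow by diffeomorphisms isotopic to the identity.

Let $\mathbb T=\mathbb R/\mathbb Z$. For smooth $V:\mathbb T^3\to\mathbb R^3$, put $g_V=\sum e^{2V_i}dx_i^2$. Call $V$ *good* if the Ricci flow from $g_V$ exists on $[0,1]$ with $\sup t|\mathrm{Rm}|<\varepsilon$.

For good $V$, let $L_i(V)$ be the logarithm of the least length, at time $1$, of a loop freely homotopic to the $i$-th coordinate circle. Write $L=(L_1,L_2,L_3)$. Every constant $V$ is good, with $L(V)=V$.

### One scale

For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, define linear coordinates on $\mathbb R^3$ by
$$\xi_i^0(V)=V_j+V_k,\qquad\xi_i^\pm(V)=V_i\pm\frac{V_j-V_k}{\sqrt2}.$$
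A loop $W:\mathbb T\to\mathbb R^3$ is *$i$-admissible* if $\xi_i^0(W)$ is constant. Its *mean* $M_iW\in\mathbb R^3$ is defined by
$$\xi_i^0(M_iW)=\xi_i^0(W),\qquad\xi_i^\pm(M_iW)=\log\int_{\mathbb T}e^{\xi_i^\pm(W(\theta))}d\theta.$$
For constant $c$ we have $M_i(W+c)=M_iW+c$.

**Lemma 10.** There is $\beta_0(\varepsilon)>0$ with the following property. Let $W:\mathbb T^3\times\mathbb T\to\mathbb R^3$ be smooth and $i$-admissible in its last variable. Suppose that $V(x)=M_iW(x,\cdot)$ is good and $|W-V|\le\beta_0$. Then $W_\lambda(x)=W(x,\lambda x_i)$ is good for all large integers $\lambda$, and $L(W_\lambda)\to L(V)$.

*Proof.* Take $i=1$, and let $g(t)$ be the Ricci flow from $g_V$. Choose $t_0\in(0,1)$ with $t_0\sup|\mathrm{Rm}|\le\beta_0$. For small $\beta_0$, Theorem 1 applies on $[0,t_0]$ with $\alpha=\gamma=1$. It gives solutions $h_\lambda$ with initial values $g_{W_\lambda}-g_V$ and
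$$t^{j/2}|\nabla^jh_\lambda|\le C_j\beta_0,\tag{16}$$
where the $C_j$ are absolute constants. In particular, $t|\mathrm{Rm}(g+h_\lambda)|\le C\beta_0<\varepsilon$ on $[0,t_0]$ if $\beta_0$ is small.

We claim that for each $s>0$,
$$\limsup_{\lambda\to\infty}\ \sup_{\mathbb T^3}|h_\lambda(\cdot,s/\lambda^2)|\le C_Vs^{-1/2},\tag{17}$$
with $C_V$ independent of $s$.

Let the supremum be attained at $x_\lambda$. Along any sequence of $\lambda$, pass to a subsequence with $x_\lambda\to x_\infty$ and $\lambda(x_\lambda)_1\to\theta_0$ in $\mathbb T$. Rescale parabolically by $\lambda$, using the coordinates $y=\lambda(x-x_\lambda)$. The backgrounds converge smoothly to the constant metric $g_{V(x_\infty)}$ on $\mathbb R^3$. By (16), the perturbed flows subconverge to a Ricci–DeTurck flow $\hat g$ on $\mathbb R^3\times(0,\infty)$ with the same bounds.

The rescaled initial values are uniformly smooth. So (15) holds uniformly in $\lambda$, with $\psi$ equal to the initial value. Hence $\hat g$ starts from $g_{W(x_\infty,\theta_0+y_1)}$.

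By Theorem 1(b), $\hat g$ inherits the translation and reflection symmetries of its initial metric. It is therefore diagonal, independent of $y_2,y_3$, and $1$-periodic in $y_1$. Write $\hat g(t)=g_{\hat W(y_1,t)}$. Up to reparametrization of $y_1$, this is a Ricci flow on $\mathbb T^3$ of the form
$$dr^2+e^{2p}dy_2^2+e^{2q}dy_3^2,$$
where $r$ is arclength. Such flows were studied by Hamilton [H, §11]. Their equations are
$$\partial_tp=\Delta p,\qquad\partial_tq=\Delta q,\qquad\partial_t\,dr=(p_{rr}+q_{rr}+p_r^2+q_r^2)\,dr.$$
Since $p+q$ is initially constant, it stays constant. So $u=(p-q)/2$ satisfies $\partial_tu=u_{rr}$ and $\partial_t\,dr=2u_r^2\,dr$. For any constant $c$,
$$\frac d{dt}\int e^{cu}dr=(2-c^2)\int u_r^2e^{cu}dr.$$
Taking $c=\pm\sqrt2$ shows that $M_1\hat W(\cdot,t)=V(x_\infty)$ for all $t$.

By the gradient bound in (16) and periodicity, $\hat W(\cdot,s)$ has oscillation at most $C_Vs^{-1/2}$. Each of its three $\xi_1$-coordinates takes the corresponding value of the mean somewhere. Hence $|\hat W(\cdot,s)-V(x_\infty)|\le C_Vs^{-1/2}$, which proves (17).

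Finally, apply Theorem 1 to $g$ on $[s/\lambda^2,1]$. Its constants now depend only on $\sup|\mathrm{Rm}(g)|$. Since $s$ is arbitrary, (17) shows that $h_\lambda$ extends to $[0,1]$ for large $\lambda$, and that $h_\lambda\to0$ in $C^2$ on $[t_0,1]$. Both conclusions follow. ∎

### Amplification over many scales

Define the $i$-admissible loop $U_i$ by
$$\xi_i^0(U_i)=0,\qquad\xi_i^\pm(U_i)=\log(1\pm\beta\cos2\pi\theta).$$
Fix $\beta>0$ so small that $|U_i|\le\beta_0/2$. Then $M_iU_i=0$. For an $i$-admissible loop $v$,
$$M_i(U_i+\tau v)=\tau\,m_iv+O(\tau^2),$$
where the linear mean $m_i$ is given by
$$\xi_i^0(m_iv)=\xi_i^0(v),\qquad\xi_i^\pm(m_iv)=\int_{\mathbb T}\xi_i^\pm(v)\,(1\pm\beta\cos2\pi\theta)\,d\theta.$$

A *chain* of type $(i_1,\dots,i_N)$ is a sequence of smooth maps $v_j:\mathbb T^j\to\mathbb R^3$, $0\le j\le N$, with two properties:

- for $j\ge1$, the map $v_j$ is $i_j$-admissible in its last variable $\theta_j$, and its linear mean $m_{i_j}v_j$ in that variable is $v_{j-1}$;
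- $|v_N|\le1$ everywhere.

**Lemma 11.** Every vector in $\mathbb R^3$ is the term $v_0$ of some chain.

*Proof.* Let $\Sigma$ be the set of such vectors. It contains the unit ball, by taking $N=0$.

The plane $\{\xi_i^0=0\}$ has basis $e_i^\pm=\sqrt2\,e_i\pm(e_j-e_k)$, and $\xi_i^\mp(e_i^\pm)=0$. Define a linear map $J_i$ on this plane by $J_ie_i^\pm=\pm e_i^\pm$. We first show that
$$y\pm w\in\Sigma\ \text{ and }\ \xi_i^0(w)=0\quad\Longrightarrow\quad y+\tfrac\beta2J_iw\in\Sigma.\tag{18}$$
Take chains $v^\pm$ with $v_0^\pm=y\pm w$. By inserting variables on which they do not depend, we may assume they have the same type. Introduce a new first variable $\theta$ and form
$$\tfrac12(1+\cos2\pi\theta)\,v_j^++\tfrac12(1-\cos2\pi\theta)\,v_j^-.$$
The term with $j=0$ is the $i$-admissible loop $y+w\cos2\pi\theta$. Its linear mean is $y+\frac\beta2J_iw$. Prefixing this vector gives a chain, which proves (18).

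Next, for every $z\ne0$ there is an $i$ such that $z\cdot e_i^+$ and $z\cdot e_i^-$ are both nonzero. Otherwise there would be signs $s_1,s_2,s_3$ with $\sqrt2\,z_i=s_i(z_j-z_k)$ for all three $i$. This linear system has determinant
$$\sqrt2\,(2+s_1s_2+s_2s_3+s_3s_1)\in\{\sqrt2,\,5\sqrt2\},$$
so it forces $z=0$.

For such an $i$, put
$$w=\frac{e_i^+}{z\cdot e_i^+}-\frac{e_i^-}{z\cdot e_i^-}.$$
Then $z\cdot w=0$ and $z\cdot J_iw=2$. For small $\mu>0$, both points $z-\frac{\mu\beta}2J_iw\pm\mu w$ lie in the open ball of radius $|z|$ about the origin. They remain in that ball after a small translation.

By (18), if $\Sigma$ contains this open ball, then it contains a neighbourhood of $z$. Since spheres are compact, there is no largest open ball about the origin in $\Sigma$. Hence $\Sigma=\mathbb R^3$. ∎

### Conclusion

Choose a chain with $|v_0|>18A$. For small $\tau\ge0$, define $W_j^\tau:\mathbb T^j\to\mathbb R^3$ by
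$$W_0^\tau=\tau v_0,\qquad W_j^\tau=W_{j-1}^\tau+Z_j-M_{i_j}Z_j,\qquad Z_j=U_{i_j}(\theta_j)+\tau v_j.$$
Then $W_j^\tau$ is $i_j$-admissible in $\theta_j$, with mean $W_{j-1}^\tau$. Moreover,
$$W_j^\tau-W_{j-1}^\tau=U_{i_j}+\tau(v_j-v_{j-1})+O(\tau^2).$$
Summing over $j$ gives $W_N^\tau-W_N^0=\tau v_N+O(\tau^2)$. So for all sufficiently small $\tau>0$,
$$|W_j^\tau-W_{j-1}^\tau|\le\beta_0,\qquad|W_N^\tau-W_N^0|\le2\tau.$$

Fix such a $\tau$. Substitute $\theta_j=\lambda_jx_{i_j}$, choosing the integers $\lambda_1,\dots,\lambda_N$ successively large. At each step, apply Lemma 10 to both $W_j^0$ and $W_j^\tau$. We obtain good maps $V,V'$ with $L(V)$ as close as we like to $0$, and $L(V')$ as close as we like to $\tau v_0$. In particular,
$$|V'-V|\le2\tau,\qquad|L(V')-L(V)|\ge\tfrac12\tau|v_0|>9A\tau.\tag{19}$$

Let $g(t)$ be the Ricci flow from $g_V$, and let $h_0=g_{V'}-g_V$. If $n>3$, take products with a flat torus. Then $t|\mathrm{Rm}|<\varepsilon$, and $0<\|h_0\|_\infty\le5\tau<\delta$ if $\tau$ was chosen small enough.

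Suppose a solution with initial value $h_0$ satisfies $|h|\le A\|h_0\|_\infty\le5A\tau$. For small $\tau$, the remark at the start of this section applies. So $g(1)+h(1)$ is the time-one Ricci flow of $g(0)+h_0$, up to a diffeomorphism isotopic to the identity. Comparing lengths of loops gives $|L_i(V')-L_i(V)|\le5A\tau$ for each $i$. Since $5\sqrt3<9$, this contradicts (19). ∎
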